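\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}

\title{Skew-Brauer graph algebras and trivial extensions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia-Elsener, Guazzelli and Valdivieso showed that skew-Brauer graph algebras are symmetric, and that those of multiplicity one are exactly the trivial extensions of skew-gentle algebras. We give a short, self-contained proof over an arbitrary field. One lemma on completing paths to cycles gives the symmetrizing form. The statement on trivial extensions follows because this form has degree one for the grading defined by a cut.
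\end{abstract}

\maketitle

\section{Introduction}

A Brauer graph algebra is built from a graph whose vertices carry a multiplicity and a cyclic order of the incident edges. These algebras come from the modular representation theory of finite groups \cite{DF78}. Schroll proved in \cite{Sch15} that those with all multiplicities equal to one are the trivial extensions of gentle algebras.

Skew-gentle algebras, introduced in \cite{GP99}, extend gentle algebras by allowing idempotent loops. The matching extension of Brauer graph algebras was defined by Garc\'ia-Elsener, Guazzelli and Valdivieso \cite{GGV24} and, independently, by Soto \cite{Sot24}. It has since appeared in the study of fractional Brauer graph algebras \cite{Xin26}. In this paper we give a new proof of the main theorem of \cite{GGV24}.

\smallskip
\noindent\textbf{Theorem A} (Theorem~\ref{thm:symmetric}, Theorem~\ref{thm:trivial} and Theorem~\ref{thm:converse}) {\it Let $K$ be a field.
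\begin{enumerate}
\item[i)] For every skew-Brauer graph $\Gamma^\times$, the algebra $B_{\Gamma^\times}$ is finite dimensional and symmetric.
\item[ii)] Up to isomorphism, the algebras $B_{\Gamma^\times}$ with all multiplicities equal to one are exactly the trivial extensions of the skew-gentle algebras $A(Q,I,\Sp)$.
\end{enumerate}}
\smallskip

The two earlier approaches to ii) that we know both reduce it to Schroll's theorem. In \cite[Sections 3 and 4]{GGV24}, a case analysis gives a basis of the bimodule socle of a skew-gentle algebra $A$. The general presentation of trivial extensions from \cite{FP02,FSTTV22} is then used to compare $T(A)$ with the trivial extension of an auxiliary gentle algebra. In \cite[Theorem 3.11]{Sot24}, one passes to a double cover of the graph, describes the algebras as skew group algebras, and uses that trivial extensions commute with that construction. Both papers work over an algebraically closed field of characteristic different from two.

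Here we deduce ii) from i), and we never compute a trivial extension. The relations of $B=B_{\Gamma^\times}$ single out a set of cycles, which we call full. A path that cannot be completed to a full cycle is zero, and two paths with a common completion are equal. It follows at once that the indicator function of the full cycles is a symmetrizing form. In multiplicity one, we grade $B$ so that every full cycle has degree one. The form then identifies $B_1$ with the dual of $B_0$, so $B\simeq T(B_0)$, and the relations of degree zero are those of a skew-gentle algebra. No result from the literature is used, and Schroll's theorem is recovered as the case without special vertices.

\smallskip
\noindent\textbf{Remark}
\begin{enumerate}
\item The ingredients have precedents, and our contribution is to show that they suffice. The linear form and the cuts are those of \cite[Theorems 4.5 and 4.12]{GGV24}. There the form is checked to be a trace; we also verify that it is well defined and non-degenerate. For this we adapt the argument of Green and Schroll for algebras defined by cycles \cite{GS17}, in which each arrow lies on a single cycle, using the supplements of Fern\'andez and Platzeck \cite{FP02}. Lemma~\ref{lem:graded} is folklore. See \cite{Che09} for related results, \cite{Bog10} for Brauer tree algebras as trivial extensions of their degree zero parts, and \cite{CX26} for cuts viewed as gradings. Section~\ref{sec:presentation} reproves known descriptions of skew-gentle algebras \cite{GP99,BD17}.
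\item The definition in \cite{GGV24} needs care in two cases: the graph with one edge, and a vertex of valency two and multiplicity greater than one on a special edge. In Section~\ref{sec:conventions} we show that Theorem~A fails there under a word-for-word reading, and that our proof covers every case in which it holds under that reading.
\end{enumerate}

\section{Background}

Throughout, $K$ is a field and quivers are finite. A path $p$ has source $s(p)$ and target $t(p)$, paths are composed from left to right, and $e_x$ is the stationary path at $x$. A path is \emph{closed} if $s(p)=t(p)$. A path $x_0\to x_1\to\dots\to x_n$, with $n\geq0$, \emph{visits} a vertex $x$ once for each index $i$ such that $x_i=x$.

\subsection{Gentle and skew-gentle algebras}

\begin{defn}
Let $I\subset KQ$ be an ideal generated by paths of length two. The pair $(Q,I)$ is \emph{gentle} if the following hold.
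\begin{enumerate}
\item[(G1)] Each vertex has at most two incoming and at most two outgoing arrows.
\item[(G2)] Among the paths of length two with a given first arrow, at most one lies in $I$ and at most one lies outside $I$. The same holds for a given last arrow.
\item[(G3)] The algebra $KQ/I$ is finite dimensional.
\end{enumerate}
Let $\Sp$ be a set of loops whose squares are not in $I$, and put $\widehat I=I+\langle f^2:f\in\Sp\rangle$. If $(Q,\widehat I\,)$ is gentle, we call $(Q,I,\Sp)$ a \emph{skew-gentle triple}. Its \emph{skew-gentle algebra} is
\[A(Q,I,\Sp)=KQ/\bigl(I+\langle f^2-f:f\in\Sp\rangle\bigr).\]
\end{defn}

\subsection{Symmetric algebras and trivial extensions}

A finite dimensional algebra $B$ is \emph{symmetric} if it has a \emph{symmetrizing form}, that is, a linear map $\phi\colon B\to K$ such that the bilinear form $(y,z)\mapsto\phi(yz)$ is symmetric and non-degenerate.

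For a finite dimensional algebra $A$, the dual $DA=\Hom_K(A,K)$ is a bimodule via $(agb)(c)=g(bca)$. The \emph{trivial extension} $T(A)$ is $A\oplus DA$ with the product $(a,g)(b,h)=(ab,ah+gb)$.

\begin{lem}\label{lem:graded}
Let $B=\bigoplus_{i\geq0}B_i$ be a finite dimensional graded algebra with a symmetrizing form $\phi$ that vanishes on $B_i$ for all $i\neq1$. Then $B\simeq T(B_0)$.
\end{lem}

\begin{proof}
We have $\phi(B_iB_j)=0$ unless $i+j=1$. By non-degeneracy, $B_i=0$ for $i\geq2$, and the map $\theta\colon B_1\to DB_0$ given by $\theta(z)(c)=\phi(zc)$ is bijective. It is a map of bimodules because $\phi(azbc)=\phi(zbca)$. Since $B_1B_1=0$, the map $a+z\mapsto(a,\theta(z))$ is an isomorphism of algebras.
\end{proof}

\section{The admissible presentation of a skew-gentle algebra}\label{sec:presentation}

In this section we write a skew-gentle algebra in terms of its maximal paths. The two lemmas are well known, and we prove them to keep the paper self-contained.

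\begin{defn}\label{def:system}
A \emph{path system} $(Q',X,\M)$ consists of a quiver $Q'$, a set $X$ of vertices and a set $\M$ of paths such that:
\begin{enumerate}
\item every arrow occurs exactly once in the paths of $\M$;
\item these paths together visit every vertex once or twice, and every vertex of $X$ exactly once;
\item a stationary path $e_x$ belongs to $\M$ only if $x$ is isolated.
\end{enumerate}
\end{defn}

A path system defines a triple $(Q,I,\Sp)$ as follows. For each $x\in X$, add a loop $f_x$ to $Q'$ and insert it in $\M$ at the unique visit to $x$. This gives a quiver $Q$ and a set of paths $\widehat\M$. Put $\Sp=\{f_x:x\in X\}$. Let $I$ be generated by the paths of length two, other than the $f_x^2$, that do not occur in $\widehat\M$ as subpaths.

\begin{lem}\label{lem:systems}
The triples obtained from path systems are exactly the skew-gentle triples.
\end{lem}

\begin{proof}
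Start with a path system. The paths of $\widehat\M$ visit each vertex at most twice, and each visit uses at most one incoming and one outgoing arrow. A path $\alpha\beta$ lies in $\widehat I$ exactly when $\alpha$ enters and $\beta$ leaves on different visits. This gives (G1) and (G2). Every path outside $\widehat I$ occurs in $\widehat\M$, which gives (G3).

Conversely, let $(Q,I,\Sp)$ be skew-gentle, and let $\widehat\M$ be the set of paths that are maximal among those outside $\widehat I$. By (G2), an arrow has at most one continuation outside $\widehat I$ on each side. By (G3), successive continuations never return to it. Hence each arrow occurs exactly once in $\widehat\M$, and a path of length two lies outside $\widehat I$ exactly when it occurs in $\widehat\M$. The stationary paths in $\widehat\M$ are those at isolated vertices, so every vertex is visited.

Suppose that there are three visits to one vertex. Each of them uses an arrow. By (G1), one uses only an incoming arrow $\alpha$ and another only an outgoing arrow $\beta$. If $\gamma$ is an arrow of the third, then $\widehat I$ contains $\alpha\beta$ together with $\gamma\beta$ or $\alpha\gamma$, contrary to (G2). So each vertex is visited at most twice, and a loop in $\Sp$ accounts for both visits to its vertex. Deleting these loops from $Q$ and $\widehat\M$ gives the required path system.
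\end{proof}

\begin{defn}[{\cite[Definition 3.1]{GGV24}}]
Let $R$ be a quiver with a set $X$ of vertices, called \emph{special}. The quiver $R^{\sg}$ has two vertices $x^+,x^-$ over each $x\in X$ and one vertex over each other vertex of $R$. It has an arrow ${}^a\alpha^b\colon a\to b$ for each arrow $\alpha$ of $R$, each $a$ over $s(\alpha)$ and each $b$ over $t(\alpha)$.
\end{defn}

Thus a path in $R^{\sg}$ is a path $p$ of $R$ together with an arbitrary sign at each visit to $X$. We call it a \emph{lift} of $p$. A relation of \emph{Type 0} is the difference of two lifts of a path of length two that differ only in the middle sign. Changing one sign at a time, we see that, modulo these relations,
\begin{equation}\label{eq:lifts}
\text{lifts of the same path with the same source and the same target are equal.}
\end{equation}

\begin{lem}\label{lem:presentation}
Let $A=A(Q,I,\Sp)$ come from the path system $(Q',X,\M)$. Then $A$ is isomorphic to the quotient $A^{\sg}$ of $K(Q')^{\sg}$ by the relations of Type 0 and the lifts of the paths of length two that do not occur in $\M$.
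\end{lem}

\begin{proof}
Put $\varepsilon_b=-1$ if $b$ is of the form $x^-$, and $\varepsilon_b=1$ otherwise. The assignments
\[e_x\mapsto\sum_{a\text{ over }x}e_a,\qquad f_x\mapsto e_{x^+},\qquad \alpha\mapsto\sum_{a,b}\varepsilon_b\,{}^a\alpha^b\]
define an isomorphism $KQ/\langle f^2-f:f\in\Sp\rangle\to K(Q')^{\sg}$. Its inverse sends $e_{x^+}$ to $f_x$, $e_{x^-}$ to $e_x-f_x$, and ${}^a\alpha^b$ to $\varepsilon_be_a\alpha e_b$.

The generators of $I$ are the paths $\alpha\beta$ of $Q'$ with middle vertex in $X$, all of which occur in $\M$, and the paths $\alpha\beta$ of $Q'$ that do not occur in $\M$. The component from $a$ to $c$ of the image of $\alpha\beta$ is $\varepsilon_c\sum_b\varepsilon_b({}^a\alpha^b)({}^b\beta^c)$. Up to sign, this is a relation of Type 0 in the first case and a lift of $\alpha\beta$ in the second.
\end{proof}

\section{Skew-Brauer graph algebras as trivial extensions}

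In this section we recall the definition of skew-Brauer graph algebras and prove Theorem~A.

A \emph{Brauer graph} $\Gamma$ is a finite graph without isolated vertices in which each vertex $v$ has a multiplicity $\mf(v)\in\mathbb Z_{>0}$ and a cyclic order on its $\val(v)$ half-edges. Loops and multiple edges are allowed. A vertex is \emph{truncated} if $\mf(v)\val(v)=1$.

\begin{defn}[{\cite[Definition 4.1]{GGV24}}]
A \emph{skew-Brauer graph} $\Gamma^\times$ is a Brauer graph $\Gamma$ with a set of pairwise non-adjacent truncated vertices. These vertices and the edges containing them are called \emph{special}.
\end{defn}

The vertices of the quiver $Q_\Gamma$ are the edges of $\Gamma$, and $X$ is the set of special edges. Each half-edge at a non-truncated vertex $v$ gives an arrow from its edge to the edge of the next half-edge around $v$. These arrows form a cycle $C_v$, and every arrow of $Q_\Gamma$ occurs exactly once in the cycles $C_v$. If both ends of an edge are truncated, we treat one non-special end $v$ as non-truncated, so that $C_v$ is a loop. This is the usual convention that assigns $K[t]/(t^2)$ to a single ordinary edge. Hence every vertex of $Q_\Gamma$ is the source of one or two arrows, and every vertex of $X$ is the source of exactly one.

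\subsection{The relations and the symmetrizing form}

For an arrow $\alpha$ of $C_v$, let $C_\alpha$ be the path that starts with $\alpha$ and runs $\mf(v)$ times around $C_v$. It is determined by its first arrow, and also by its last arrow. A \emph{full cycle} is a closed lift of some $C_\alpha$ to $Q_\Gamma^{\sg}$. Cyclic permutations of full cycles are full.

\begin{defn}[{\cite[Definition 4.3]{GGV24}}; see Section~\ref{sec:conventions}]\label{def:algebra}
The \emph{skew-Brauer graph algebra} $B_{\Gamma^\times}$ is the quotient of $KQ_\Gamma^{\sg}$ by the relations of Type 0 and the following ones.

\smallskip
\emph{Type I:} the differences of two full cycles with the same source.

\emph{Type IIa:} the lifts of the paths $C_\alpha\alpha$.

\emph{Type IIb:} the lifts of the paths $C_\alpha$ that are not closed.

\emph{Type III:} the lifts of the paths $\alpha\beta$ in which $\beta$ is not the arrow following $\alpha$ in its cycle $C_v$.
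\end{defn}

Let $p$ and $q$ be paths in $Q_\Gamma^{\sg}$, possibly stationary. We say that $q$ is a \emph{supplement} of $p$ if $pq$ is a full cycle.

\begin{lem}\label{lem:supplements}
The following hold.
\begin{enumerate}
\item[(a)] The relations of Types IIa, IIb and III have no supplement. The two terms of a relation of Type 0 or I have the same supplements.
\item[(b)] A path with no supplement is zero in $B_{\Gamma^\times}$.
\item[(c)] Two paths with a common supplement are equal in $B_{\Gamma^\times}$.
\end{enumerate}
\end{lem}

\begin{proof}
Every vertex is the source of a full cycle, so stationary paths have supplements. Let $p$ be a lift of a path with first arrow $\alpha$. Then
\begin{equation}\label{eq:supplement}
p\text{ has a supplement}\iff p\text{ is full or lifts a proper initial subpath of }C_\alpha.
\end{equation}
Indeed, a full cycle beginning with $p$ must lift $C_\alpha$. Conversely, if the rest of $C_\alpha$ has positive length, it has a lift from $t(p)$ to $s(p)$.

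(a) The first assertion follows from \eqref{eq:supplement}. For Type 0, being full depends only on the underlying path and the two endpoints. For Type I, the only supplement of a full cycle at $a$ is $e_a$.

(b) Suppose that $p$, as above, has no supplement and contains no relation of Type III. Then it follows the cycle of $\alpha$, and by \eqref{eq:supplement} it is at least as long as $C_\alpha$ and is not full. So it is a relation of Type IIb or begins with one of Type IIa.

(c) Let $pq$ and $p'q$ be full. If $q$ is stationary, then $p-p'$ is of Type I. Otherwise $pq$ and $p'q$ have the same last arrow, so they lift the same $C_\alpha$. Then $p$ and $p'$ lift the same path and both run from $t(q)$ to $s(q)$, so \eqref{eq:lifts} applies.
\end{proof}

\begin{thm}\label{thm:symmetric}
For any multiplicity function, $B_{\Gamma^\times}$ is finite dimensional and symmetric. It has a symmetrizing form $\phi$ with value $1$ on the full cycles and $0$ on all other paths.
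\end{thm}

\begin{proof}
Only finitely many paths have a supplement, so $B=B_{\Gamma^\times}$ is finite dimensional by Lemma~\ref{lem:supplements}(b).

Define $\phi$ on $KQ_\Gamma^{\sg}$ as in the statement. Since cyclic permutations of full cycles are full, $\phi(pq)=\phi(qp)$ for all paths $p$ and $q$. If $\rho$ is one of the relations, then $\phi(p\rho q)=\phi(\rho qp)=0$ by Lemma~\ref{lem:supplements}(a). Hence $\phi$ is defined on $B$.

Let $0\neq z\in B$. Write $z=\sum_i\lambda_ip_i$, where $\lambda_i\neq0$ and the paths $p_i$ are non-zero and pairwise distinct in $B$. By Lemma~\ref{lem:supplements}(b), $p_1$ has a supplement $q$. By Lemma~\ref{lem:supplements}(c), $q$ is a supplement of no other $p_i$. Therefore $\phi(zq)=\lambda_1\neq0$, and the form is non-degenerate.
\end{proof}

\subsection{The case of multiplicity one}

Let $A=A(Q,I,\Sp)$ be skew-gentle, and let $(Q',X,\M)$ be its path system from Lemma~\ref{lem:systems}. The skew-Brauer graph $\Gamma_A^\times$ has a vertex for each $p\in\M$, whose half-edges are the visits made by $p$, cyclically ordered along $p$. If $x$ is visited twice, the two half-edges are joined into an edge $x$. If $x$ is visited once, the edge $x$ ends at a new vertex of valency one, which is special exactly when $x\in X$. All multiplicities are one.

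By construction, the quiver $Q_{\Gamma_A}$ is $Q'$ with a new arrow $\beta_p\colon t(p)\to s(p)$ for each $p\in\M$, and its cycles $C_v$ are the cycles $p\beta_p$.

\begin{thm}\label{thm:trivial}
For every skew-gentle algebra $A=A(Q,I,\Sp)$ we have $T(A)\simeq B_{\Gamma_A^\times}$.
\end{thm}

\begin{proof}
Give degree $1$ to the lifts of the arrows $\beta_p$, and degree $0$ to all other arrows. Lifts of the same path have the same degree, and every full cycle has degree $1$. So the relations are homogeneous, $B=B_{\Gamma_A^\times}$ is graded, and the form $\phi$ of Theorem~\ref{thm:symmetric} vanishes outside $B_1$. By Lemma~\ref{lem:graded}, $B\simeq T(B_0)$.

As there are no negative degrees, $B_0$ is the quotient of $K(Q')^{\sg}$ by the relations of degree $0$. Those of Types I, IIa and IIb have positive degree. Those of Types 0 and III that have degree $0$ are exactly the relations in Lemma~\ref{lem:presentation}. Hence $B_0=A^{\sg}\simeq A$.
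\end{proof}

\begin{thm}\label{thm:converse}
If all multiplicities of $\Gamma^\times$ are equal to one, then $B_{\Gamma^\times}\simeq T(A)$ for some skew-gentle algebra $A=A(Q,I,\Sp)$.
\end{thm}

\begin{proof}
Remove any one arrow from each cycle $C_v$. Let $Q'$ be the remaining quiver and $p_v$ the path left of $C_v$. The paths $p_v$ visit a vertex $x$ once for each arrow of $Q_\Gamma$ with source $x$. This is once or twice, and exactly once if $x\in X$. Since $\mf(v)=1$, the path $p_v$ is stationary only for an edge with two truncated ends, and such an edge is an isolated vertex of $Q'$.

Thus $(Q',X,\{p_v\})$ is a path system, and it defines a skew-gentle algebra $A$ by Lemma~\ref{lem:systems}. Adding the arrows $\beta_{p_v}$ restores $Q_\Gamma$ and its cycles. Hence $B_{\Gamma^\times}=B_{\Gamma_A^\times}\simeq T(A)$ by Theorem~\ref{thm:trivial}.
\end{proof}

This completes the proof of Theorem~A.

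\begin{rem}
The graph $\Gamma_A^\times$ is connected exactly when $Q$ is, so the theorem also holds if both are required to be connected. In \cite{GGV24}, any algebra $\Lambda$ Morita equivalent to some $A=A(Q,I,\Sp)$ is called skew-gentle. For these, ii) holds up to Morita equivalence: an idempotent $e$ with $\Lambda e\Lambda=\Lambda$ and $e\Lambda e\simeq A$ satisfies $T(\Lambda)eT(\Lambda)=T(\Lambda)$ and $eT(\Lambda)e\simeq T(A)$.
\end{rem}

\begin{exmp}
Let $Q'$ be $1\xrightarrow{\alpha}2\xrightarrow{\gamma}3$, with $X=\{2\}$ and $\M=\{\alpha\gamma\}$. Then $A^{\sg}$ is the commutative square, and $\Gamma_A^\times$ is a star with three edges, one of them special. There is one new arrow $\beta\colon3\to1$. In $B=B_{\Gamma_A^\times}$, the paths $(\alpha^+)({}^+\gamma)$ and $(\alpha^-)({}^-\gamma)$ share the supplement $\beta$ and are equal. The path $({}^+\gamma)\beta(\alpha^-)$ has no supplement and is zero. Taking supplements turns the path basis of $B_0=A^{\sg}$, which has nine elements, into the dual basis of $B_1$.
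\end{exmp}

\subsection{Comparison with the original wording}\label{sec:conventions}

This subsection is not part of the proof. It records the three places where Definition~\ref{def:algebra} is worded differently from \cite[Section 4.1]{GGV24}.

\smallskip
(1) In \cite{GGV24}, Types I, IIa and IIb are listed only for lifts built from powers of a closed lift of $C_v$. By \eqref{eq:lifts}, these give the same ideal. We also allow a loop of $Q_\Gamma$ at a special vertex, which occurs only for a component with one edge.

\smallskip
(2) Without our convention, an edge with two truncated ends would give $K$ or $K\times K$. These algebras are symmetric but are not trivial extensions, so ii) requires the convention.

\smallskip
(3) In \cite{GGV24}, Type III consists of the paths of length two that lie on no closed lift of any $C_v$, except the square of a cycle $C_v$ of length one. Taken literally, this adds the paths $x^\pm\to\cdot\to x^\mp$ along $C_v$ whenever $v$ has valency two and lies on a special edge $x$. If $\mf(v)=1$, these are already of Type IIb, so nothing changes. In particular, ii) is unaffected.

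Suppose that $\mf(v)>1$, and let $B'$ be the algebra with the added relations. Together with Type~0, they kill every path of length three along $C_v$. Let $y$ be the other edge at $v$, and $w$ its other end. If $w$ is truncated, then $B'$ does not change on replacing $\mf(v)$ by $1$, as noted in the proof of \cite[Lemma 6.5]{GGV24}. So Theorem~\ref{thm:symmetric} applies to this component.

If $w$ is not truncated, then $B'$ is not even self-injective. To see this, let $c$ be a closed lift of $C_v$ at $y$, and let $\gamma$ be an arrow leaving $y$ along $C_w$. Then $cB'=Kc$ and $\gamma\neq0$. Killing all vertices and arrows that do not lie over $C_v$ maps $B'$ onto the two-edge algebra of the previous case. There $\gamma$ vanishes, while $c$ is a full cycle and so is non-zero. Hence $c\notin\gamma B'$, and the indecomposable projective $e_yB'$ contains $Kc\oplus\gamma B'$. Its socle is therefore not simple. So for i) to hold, these paths must be left out of Type III, as they are in Definition~\ref{def:algebra}.

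\end{document}
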